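\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Schur}{\mathbb{S}}
\newcommand{\la}{\lambda}
\newcommand{\LRC}[3]{c_{#1,#2}^{#3}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Littlewood-Richardson coefficients equal to two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a Littlewood-Richardson coefficient $\LRC\la\mu\nu=2$
stretches to $\LRC{M\la}{M\mu}{M\nu}=M+1$.
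This was conjectured by King, Tollu, and Toumazet, and proved first by Ikenmeyer and then by Sherman.

A Schubert problem with two solutions defines a double cover.
A computation with a $2\times2$ matrix determines how the deck involution acts on the invariants of degree one.
All invariants of higher degree are then found by repeated division with remainder.
\end{abstract}

\noindent{\small 2020 MSC: 05E10, 14N15, 16G20}

\medskip

\noindent{\small Keywords: Littlewood-Richardson coefficient, stretching, semi-invariant, double cover}

\tableofcontents

\section{Introduction}

For partitions $\la,\mu,\nu$ with at most $n$ parts, the \emph{Littlewood-Richardson coefficient}
$\LRC\la\mu\nu$ counts the copies of the Schur module $\Schur_\nu\C^n$ in
$\Schur_\la\C^n\otimes\Schur_\mu\C^n$.
The same number counts the points in which three general Schubert varieties meet~\cite{Ful97},
and it is the dimension of a space of semi-invariants of a quiver~\cite{DW00}.

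We are concerned with the effect of multiplying all parts of $\la,\mu,\nu$ by a natural number~$M$.
Knutson, Tao, and Woodward~\cite{KTW04} proved Fulton's conjecture that the value $1$ is preserved.
King, Tollu, and Toumazet~\cite{KTT04} predicted what happens to the value~$2$.

\smallskip

\noindent{\bf Main result.}
We give a new proof of their prediction.

\begin{theorem}[Ikenmeyer \cite{Ike16}]\label{thm:ktt}
Let $\la,\mu,\nu$ be partitions with $|\la|+|\mu|=|\nu|$ and $\LRC\la\mu\nu=2$.
For every $M\in\N$ we have $\LRC{M\la}{M\mu}{M\nu}=M+1$.
\end{theorem}

Ikenmeyer's proof rests on the connectedness of a graph of integral hive flows~\cite{BI13}
and on a long case analysis of cycles in the honeycomb graph.
(His paper also contains algorithms, which we do not discuss.)
Sherman gave a geometric proof~\cite{She15} and a version for all acyclic quivers~\cite{She16}.
He forms a GIT quotient, descends a line bundle to it, and shows that this bundle has no base points.
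The last step requires parameter spaces for pairs of homomorphisms and an inductive vanishing theorem for Ext groups.
The later extension of Theorem~\ref{thm:ktt} by Chaput and Ressayre~\cite{CR22} takes these results as input.

Our proof needs no hives, quotient varieties, semistability, or Ext groups,
and it does not use saturation, polynomiality, or Fulton's conjecture.
Its inputs are Cauchy's formula, classical Schubert calculus, and the local form $z\mapsto z^2$ of a double cover.
It also yields Sherman's theorem for quivers, see Remark~\ref{rem:sherman}.

The setting of Sections~\ref{sec:quiver} and~\ref{sec:cover} is known.
The determinant $D$ and the incidence variety are Schofield's~\cite{Sch91,Sch92},
and the translation in Proposition~\ref{pro:dictionary} is due to Derksen, Schofield, and Weyman~\cite{DW00,DSW07}.
We include proofs of what we need.
Belkale~\cite{Bel04} used such determinants to pass from Schubert calculus to invariants.
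Closest to our method is the work of Belkale, Kumar, and Ressayre~\cite{BKR12},
who derive Fulton's conjecture from the fact that a birational morphism contracts its ramification divisor.
Our Lemma~\ref{lem:cover}(\ref{it:const}) adapts their idea.
Maps of degree two in Schubert calculus and their branch divisors were studied by Chaput and Ressayre~\cite{CR23},
with the aim of a reduction formula for branching multiplicities.
To our knowledge, the argument of Section~\ref{sec:ktt} is new.

\section{Quiver description of LR coefficients}\label{sec:quiver}

\subsection{Semi-invariants}

Let $Q$ be a finite quiver without oriented cycles.
For a dimension vector $\alpha$ put
\[
 \Rep(\alpha):=\bigoplus_{a\colon x\to y}\Hom(\C^{\alpha_x},\C^{\alpha_y}),
 \qquad \GL(\alpha):=\prod_x\GL_{\alpha_x}(\C).
\]
The group acts by $(sV)_a=s_yV_as_x^{-1}$.
Let $\beta$ be a second dimension vector such that
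$\langle\alpha,\beta\rangle:=\sum_x\alpha_x\beta_x-\sum_{x\to y}\alpha_x\beta_y$ vanishes.
For $V\in\Rep(\alpha)$ and $W\in\Rep(\beta)$, the linear map
\begin{equation}\label{eq:d}
 \bigoplus_x\Hom(\C^{\alpha_x},\C^{\beta_x})\to\bigoplus_{a\colon x\to y}\Hom(\C^{\alpha_x},\C^{\beta_y}),
 \qquad \phi\mapsto(\phi_yV_a-W_a\phi_x)_a
\end{equation}
is then given by a square matrix. Let $D(V,W)$ be its determinant.
Changing bases on both sides of~\eqref{eq:d} shows that $D(sV,tW)=\chi(s)\psi(t)D(V,W)$, where
\[
 \chi(s):=\prod_x(\det s_x)^{\beta_x-\sum_{x\to y}\beta_y},\qquad
 \psi(t):=\prod_y(\det t_y)^{-\alpha_y+\sum_{x\to y}\alpha_x}.
\]
Hence $D\in A_1\otimes B$ for the following spaces of polynomials:
\begin{align*}
 A_M&:=\{p\in\C[V] \mid p(sV)=\chi(s)^Mp(V)\text{ for all }s\in\GL(\alpha)\},\\
 B&:=\{p\in\C[W] \mid p(tW)=\psi(t)p(W)\text{ for all }t\in\GL(\beta)\}.
\end{align*}

\subsection{The quiver with three arms}

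\begin{proposition}\label{pro:dictionary}
Let $c:=\LRC\la\mu\nu>0$. There are $Q,\alpha,\beta$ as above such that
\begin{enumerate}
\item $\dim A_M=\LRC{M\la}{M\mu}{M\nu}$ for all $M\in\N$,
\item $\dim B=c$,
\item a general element of $\Rep(\alpha+\beta)$ has exactly $c$ subrepresentations of dimension~$\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $m$ such that $\la,\mu,\nu$ fit into the rectangle $(m^n)$.
Put $\la^1:=\la$, $\la^2:=\mu$, $\la^3:=(m-\nu_n,\dots,m-\nu_1)$, and $\la^i_{n+1}:=0$.
Let $Q$ consist of three paths $(i,1)\to\dots\to(i,n)\to o$, for $i=1,2,3$, with a common end~$o$. Set
\[
 \alpha_{(i,j)}:=j,\qquad \alpha_o:=n,\qquad \beta_{(i,j)}:=m-\la^i_j,\qquad \beta_o:=m.
\]
Then $\langle\alpha,\beta\rangle=\sum_{i,j}(m-\la^i_j)-2nm=0$.
The exponents of $\chi$ are $\la^i_{j+1}-\la^i_j$ at $(i,j)$ and $m$ at~$o$.
Those of $\psi$ are $-1$ at $(i,j)$ and $2n$ at~$o$.

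Consider first a single arm $E_1\to\dots\to E_{n+1}$ with dimensions $d_1\le\dots\le d_{n+1}$,
and let $k_1,\dots,k_n\geq0$. By Cauchy's formula, the coordinate ring of this arm is
\[
 \bigoplus_{\kappa^1,\dots,\kappa^n}\ \bigotimes_{j=1}^n\ \Schur_{\kappa^j}E_j\otimes\Schur_{\kappa^j}E_{j+1}^*.
\]
Put $\kappa^0:=\emptyset$.
By Schur's lemma, $(\det E_j)^{k_j}$ occurs in $\Schur_{\kappa^{j-1}}E_j^*\otimes\Schur_{\kappa^j}E_j$
exactly when $\kappa^j$ arises from $\kappa^{j-1}$ by adding $k_j$ columns of height $d_j$, and then it occurs once.
So the polynomials on the arm that transform with the exponents $-k_1,\dots,-k_n$ at the first $n$ vertices
form the module $\Schur_\kappa E_{n+1}^*$, where $\kappa$ consists of $k_j$ columns of height $d_j$ for each~$j$.

(1) For $A_M$, the $i$th arm gives $\Schur_{M\la^i}E^*$ with $E=\C^n$.
Thus $\dim A_M$ is the multiplicity of $(\det E^*)^{Mm}$ in $\bigotimes_i\Schur_{M\la^i}E^*$.
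This is $\LRC{M\la}{M\mu}{M\nu}$, because
$\Schur_{M\la^3}E^*\cong\Schur_{M\nu}E\otimes(\det E^*)^{Mm}$.

(2) For $B$, the $i$th arm gives the partition with columns of heights $m-\la^i_j$, $1\le j\le n$.
The corresponding module is $\Schur_{(\la^i)'}E\otimes(\det E)^{-n}$,
where now $E=\C^m$ and the prime denotes transposition.
Thus $\dim B$ is the multiplicity of $(\det E)^n$ in $\bigotimes_i\Schur_{(\la^i)'}E$,
that is, the coefficient of the Schur function $s_{(n^m)}$ in $\prod_is_{(\la^i)'}$.
Transposing all shapes turns this into the coefficient of $s_{(m^n)}$ in $\prod_is_{\la^i}$, which is~$c$.

(3) In a general element of $\Rep(\alpha+\beta)$ all maps are injective.
Their images in $\C^{n+m}$ form three general partial flags
$F^i_1\subset\dots\subset F^i_n$ with $\dim F^i_j=m+j-\la^i_j$.
A subrepresentation of dimension $\alpha$ consists of an $n$-plane $S\subseteq\C^{n+m}$
and three chains of subspaces $S^i_j\subseteq S\cap F^i_j$ with $\dim S^i_j=j$.
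By Schubert calculus and Kleiman's transversality theorem (\cite[\S9.4]{Ful97}, \cite{Kle74}),
exactly $c$ planes $S$ satisfy $\dim(S\cap F^i_j)\geq j$ for all $i,j$.
Moreover, they lie in the open Schubert cells, so all these inequalities are equalities.
Hence each of the $c$ planes carries exactly one triple of chains, namely $S^i_j=S\cap F^i_j$.
\end{proof}

\section{The double cover}\label{sec:cover}

Put $\gamma:=\alpha+\beta$ and $G:=\GL(\gamma)$.
In this section we assume that a general element of $\Rep(\gamma)$
has exactly two subrepresentations of dimension~$\alpha$.

Let $\hat U$ be the variety of pairs $(X,S)$, where $X\in\Rep(\gamma)$ and $S$ is a subrepresentation of $X$ of dimension~$\alpha$.
It is a vector bundle over a product of Grassmannians $G/P$, so it is smooth and irreducible.
The fibre over the base point $S_0=(\C^{\alpha_x})_x$ is the space $T$ of block triangular representations
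\[
 X=\begin{pmatrix}V&Z\\0&W\end{pmatrix},\qquad V\in\Rep(\alpha),\quad W\in\Rep(\beta),
\]
and $\hat U=G\times_PT$.
Restriction to $T$ identifies the $G$-invariant rational functions on $\hat U$ with the $P$-invariant ones on~$T$.
We call them \emph{invariants}.
Every rational function of $(V,W)$ that is fixed by $\GL(\alpha)\times\GL(\beta)$ is an invariant.
In the same way, $G$-stable divisors on $\hat U$ correspond to $P$-stable divisors on $T$, with the same multiplicities.
As $G$ and $P$ are connected, the components of a stable divisor are stable.
So we may read off the zeros and poles of an invariant from its factorization on~$T$.

The projection $\pi\colon\hat U\to\Rep(\gamma)$ is proper, $G$-equivariant, and of degree two.

\begin{claim}\label{cla:jacobian}
The divisor of the Jacobian determinant of $\pi$ corresponds to the divisor of $D$ on~$T$.
In particular, $D\neq0$.
\end{claim}

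\begin{proof}
The divisor is $G$-stable, so it suffices to compute the Jacobian at the points of~$T$.
Use the chart $(\phi,X)\mapsto n_\phi\cdot(X,S_0)$, where $X\in T$ and
$n_\phi=\left(\begin{smallmatrix}1&0\\\phi&1\end{smallmatrix}\right)\in G$.
The lower left block of $(n_\phi X)_a$ is $\phi_yV_a-W_a\phi_x-\phi_yZ_a\phi_x$.
So at $\phi=0$ the differential of $\pi$ is the identity on $T$ and induces the map~\eqref{eq:d} modulo~$T$.
\end{proof}

Let $N\subset\Rep(\gamma)$ be the closed set of points with infinite fibre.
Since $\pi^{-1}(N)\neq\hat U$, the set $N$ has codimension at least two.
Put $U:=\hat U\setminus\pi^{-1}(N)$.
Then $\pi\colon U\to\Rep(\gamma)\setminus N$ is a finite morphism of degree two between smooth varieties.
Hence it has a deck involution $\iota\colon U\to U$, which commutes with $G$ and therefore acts on invariants.
Near a zero of the Jacobian in $U$ there are analytic coordinates in which
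\begin{equation}\label{eq:local}
 \pi(z,w)=(z^2,w),\qquad \iota(z,w)=(-z,w).
\end{equation}

\begin{definition}
A prime factor of $D$ is \emph{ramified} if its divisor meets $U$, and \emph{contracted} otherwise.
\end{definition}

A prime divisor of $\hat U$ that misses $U$ is mapped into $N$, so the Jacobian vanishes on it.
Hence every such divisor comes from a contracted prime factor of~$D$.

\begin{lemma}\label{lem:cover}\leavevmode
\begin{enumerate}
\item\label{it:fixed} A ramified prime factor divides $D$ exactly once, and $\iota$ fixes its divisor in $U$ pointwise.
\item\label{it:const} An invariant without poles on $U$ is constant.
\item\label{it:trace} For $p\in A_1\otimes B$, the function $p/D+\iota(p/D)$ is constant.
\item\label{it:split} The product of the contracted prime factors of $D$, taken with multiplicities, has the form $e(V)e'(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
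(\ref{it:fixed}) This follows from Claim~\ref{cla:jacobian} and~\eqref{eq:local}.

(\ref{it:const}) If $u$ is such an invariant, then $u+\iota u$ and $u\cdot\iota u$
descend to $G$-invariant regular functions on $\Rep(\gamma)\setminus N$.
They extend to $\Rep(\gamma)$, because $N$ has codimension at least two.
Number the vertices of $Q$ increasingly along the arrows and act by the scalar $\tau^k$ at the $k$th vertex.
As $\tau\to0$, every representation tends to~$0$, so both functions are constant.
Thus $u$ satisfies a quadratic equation over $\C$ and is constant.

(\ref{it:trace}) The function $p/D$ is an invariant, and on $U$ it is regular where the Jacobian does not vanish.
In the coordinates~\eqref{eq:local} it has the form $r(z,w)/z$ with $r$ holomorphic.
Since $(r(z,w)-r(-z,w))/z$ is holomorphic, (\ref{it:const}) applies.

(\ref{it:split}) This product $D_0$ transforms by a character of the connected group $\GL(\alpha)\times\GL(\beta)$,
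as does every factor of~$D$.
Choose a point with $D_0(V_1,W_1)\neq0$.
Then $D_0(V,W_1)D_0(V_1,W)/D_0(V,W)$ is a nonzero invariant without poles on~$U$.
It is constant by~(\ref{it:const}).
\end{proof}

\section{Proof of the King-Tollu-Toumazet Conjecture}\label{sec:ktt}

By Proposition~\ref{pro:dictionary}, Theorem~\ref{thm:ktt} is a consequence of the following statement.

\begin{theorem}\label{thm:quiver}
Let $Q$ have no oriented cycles and let $\langle\alpha,\beta\rangle=0$.
Suppose that $\dim A_1=\dim B=2$ and that a general element of $\Rep(\alpha+\beta)$
has exactly two subrepresentations of dimension~$\alpha$.
Then $\dim A_M=M+1$ for all $M\in\N$.
\end{theorem}

We keep these hypotheses and the notation of Section~\ref{sec:cover}.
The next lemma, proved in Subsection~\ref{subsec:key}, describes the action of~$\iota$.

\begin{keylemma}\label{key}
There are bases $f_1,f_2$ of $A_1$ and $g_1,g_2$ of $B$ such that $D=f_1g_2-f_2g_1$
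and $\iota$ exchanges the invariants $f:=f_1/f_2$ and $g:=g_1/g_2$.
\end{keylemma}

A good example to have in mind is the quiver with two parallel arrows and $\alpha=\beta=(1,1)$.
A general element of $\Rep(\gamma)$ is a pencil of $2\times2$ matrices, and its two subrepresentations are its eigenlines.
Here $f$ is the eigenvalue on the chosen line, and $g$ is the other eigenvalue.

\begin{claim}\label{cla:vertical}
No ramified prime factor of $D$ is a polynomial in $V$ alone.
\end{claim}

\begin{proof}
Suppose that $h(V)$ is one, and let $H$ be its divisor.
The function $g$ is regular at a general point of $H$, and $\iota$ fixes this point.
So $f=\iota g$ is regular there as well, and $f=g$ on~$H$.
But on the hypersurface $h(V)=0$ of $T$ the variable $W$ is free.
This is a contradiction, since $f$ does not depend on $W$ while $g$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quiver}]
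With $e,e'$ as in Lemma~\ref{lem:cover}(\ref{it:split}), put
\[
 R:=\C[V][1/e],\qquad R':=\C[V,W][1/(ee'g_2)],
\]
and fix $W_0$ with $e'(W_0)g_2(W_0)\neq0$.
The substitution $W=W_0$ maps $R'$ to~$R$.
Let $L_M$ be the space of $\GL(\alpha)$-invariant rational functions $u(V)$ with $f_2^Mu\in R$.
We prove by induction on $M$:
\begin{equation}\tag{$\ast$}
 \text{every $u\in L_M$ is a polynomial in $f$ of degree at most $M$.}
\end{equation}
This suffices. Indeed, $A_M/f_2^M\subseteq L_M$, so $(\ast)$ gives $\dim A_M\leq M+1$.
On the other hand, the $M+1$ elements $f_1^if_2^{M-i}$ of $A_M$ are linearly independent, because $f$ is not constant.

The elements of $L_0$ have no poles on $U$, so $L_0=\C$ by Lemma~\ref{lem:cover}(\ref{it:const}).
Now let $M\geq1$ and $u\in L_M$, and put $v:=\iota u$.

\smallskip

\noindent\textbf{Step 1:} \emph{We have $v\in R'$, and $v_0:=v(V,W_0)$ is constant.}

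A polar divisor of $u$ that meets $U$ is given by a prime factor $h(V)$ of~$f_2$.
If $h$ divided $f_1$, then it would be a ramified prime factor of $D=f_1g_2-f_2g_1$,
which Claim~\ref{cla:vertical} forbids.
So on $U$ every polar divisor of $u$ is a polar divisor of~$f$.
Applying $\iota$, we see that on $U$ every polar divisor of $v$ is a polar divisor of~$g$.
The polar divisors of $v$ that miss $U$ come from factors of~$ee'$.
Hence, as a function on $T$, the invariant $v$ is a polynomial in $Z$ with coefficients in~$R'$.
The scalars in $\GL(\alpha)$ fix $V$ and $W$ and rescale $Z$, so $v$ does not involve~$Z$.
Thus $v\in R'$, and $v(V,W_0)$ lies in $L_0=\C$.

\smallskip

\noindent\textbf{Step 2:} \emph{The function $u_1:=(u-v_0)/(f-g(W_0))$ lies in $L_{M-1}$.}

The contracted prime factors of $D$ are units in~$R'$.
Along the divisor of a ramified prime factor, $u$ is generically regular by Claim~\ref{cla:vertical}.
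By Lemma~\ref{lem:cover}(\ref{it:fixed}), the difference $u-\iota u$ vanishes on this divisor,
and the factor occurs only once in~$D$.
Therefore $D$ divides $f_2^M(u-v)$ in the factorial ring $R'$, say
\[
 f_2^M(u-v)=Dq,\qquad q\in R'.
\]
Substitute $W=W_0$.
Since $D(V,W_0)=g_2(W_0)\,f_2\cdot(f-g(W_0))$, we obtain
$f_2^{M-1}u_1=g_2(W_0)\,q(V,W_0)\in R$.
As $u_1$ is $\GL(\alpha)$-invariant, it lies in~$L_{M-1}$.

\smallskip

By induction, $u=v_0+(f-g(W_0))\,u_1$ is a polynomial in $f$ of degree at most~$M$.
\end{proof}

\begin{remark}\label{rem:sherman}
For every $Q$ without oriented cycles and $\langle\alpha,\beta\rangle=0$,
the numbers $\dim A_1$ and $\dim B$ are equal~\cite{DW00},
and they count the $\alpha$-dimensional subrepresentations of a general element of $\Rep(\alpha+\beta)$~\cite{DSW07}.
So the hypothesis $\dim A_1=2$ in Theorem~\ref{thm:quiver} implies the other two,
and we recover \cite[Thm.~1.1]{She16}.
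These two results are not needed for Theorem~\ref{thm:ktt}.
\end{remark}

\subsection{Proof of Key Lemma~\ref{key}}\label{subsec:key}

\begin{proof}
Start with arbitrary bases, and let $Y$ be the $2\times2$ matrix with entries $Y_{ij}:=f_ig_j/D$.
These four invariants are linearly independent over $\C$, and $\det Y=0$.
By Lemma~\ref{lem:cover}(\ref{it:trace}), the matrix $C:=Y+\iota Y$ is constant.
Since $D\in A_1\otimes B$, some linear combination of the $Y_{ij}$ equals~$1$.
The same combination of the $C_{ij}$ equals $2$, so $C\neq0$.
Expanding $\det(C-Y)=\iota(\det Y)=0$ gives
\begin{equation}\label{eq:det}
 \det C=C_{22}Y_{11}-C_{21}Y_{12}-C_{12}Y_{21}+C_{11}Y_{22}.
\end{equation}
The right-hand side is nonzero by linear independence, so $C$ is invertible.

A change of the basis $f_1,f_2$ multiplies $Y$ and $C$ on the left by the same invertible matrix.
We may thus assume that $C=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
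Now~\eqref{eq:det} reads $1=Y_{12}-Y_{21}$, which says that $D=f_1g_2-f_2g_1$.
Furthermore, $\iota Y_{12}=1-Y_{12}=-Y_{21}$ and $\iota Y_{22}=-Y_{22}$. Therefore
\[
 \iota f=\iota\Big(\frac{Y_{12}}{Y_{22}}\Big)=\frac{Y_{21}}{Y_{22}}=g.\qedhere
\]
\end{proof}

This finishes the proofs of Theorems~\ref{thm:quiver} and~\ref{thm:ktt}.

\end{document}
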